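# Counterfactual Estimators with Too Many Factors: A Sharp Condition on the Treatment Pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interactive fixed effects counterfactual (IFEct) estimator fits a factor model to untreated observations and imputes the rest. Liu, Wang and Xu state that it is consistent for the average treatment effect on the treated (ATT) under correct specification. We study it when only an upper bound on the number of factors is known, in designs with finitely many cohorts and possible treatment reversals. The outcome depends on one number, $h$: the largest value of "share of units plus share of periods" over fully treated rectangles. With redundant factors, the imputations keep their convergence rate if and only if $h<1$. In that case, under normal errors, the ATT estimator is $\sqrt{NT}$-consistent, asymptotically normal and efficient, and plug-in standard errors are valid. The threshold is also sharp for the ATT. For staggered designs with $h$ arbitrarily close to one, we derive a limit law under which a single redundant factor makes the estimate diverge.

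## 1. Introduction

Factor-augmented imputation is widely used to estimate causal effects from time-series cross-sectional data. Liu, Wang and Xu (2024), henceforth LWX, apply it to treatments that may switch on and off. Their Proposition 3 states that a correctly specified IFEct estimator is consistent for the ATT as $N,T\to\infty$.

That result leaves two questions open. First, it gives no rate and no limit distribution. Second, the number of factors is unknown in practice. In complete panels a generous choice is harmless: Moon and Weidner (2015) show that redundant factors do not change the limit distribution of least squares regression coefficients. Imputation is different, because a redundant factor is fitted on one set of cells and extrapolated to another.

In this paper, we identify the treatment patterns for which this extrapolation is safe. We make two contributions. First, under a condition that can be checked before looking at outcomes, we remove the need to know the number of factors and strengthen consistency to efficient normal inference. Second, we show that the condition is sharp. Whenever it fails, redundant factors destroy the convergence rate of the imputations, and the ATT estimator can be inconsistent with only four cohorts.

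This paper builds on two literatures. Inference for factor-based imputation is developed by Bai and Ng (2021), Farias, Li and Peng (2021), Xiong and Pelger (2023), Xia, Yan and Wainwright (2024), and, for least squares, Su and Wang (2025). These papers take the rank as known or remove redundant factors by selection or penalization. Overestimated factor models are studied for complete panels by Moon and Weidner (2015), Barigozzi and Cho (2020), and Liao, Tong, Wang and Xiu (2026). Moon and Weidner's theorem, which also assumes normal errors and proportional $N$ and $T$, is the closest predecessor. To our knowledge, neither its extension to imputation nor the threshold at which it fails was known.

Our results have limitations. We assume finitely many treatment histories, strong factors within each cohort, proportional $N$ and $T$, and independent errors with a common variance. LWX allow weak serial dependence and do not restrict the number of histories. We do not know whether the threshold survives in that generality. Our results also concern the least squares solution, not the iterates of a particular algorithm.

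## 2. Counterfactual Estimation with an Unknown Number of Factors

### 2.1. A Cohort Framework

**Setup.** There are $N$ units and $T$ periods, and $n=N+T\to\infty$. The binary matrix $D$ records treatment. The untreated and treated cells form the sets $\mathcal O$ and $\mathcal M\ne\emptyset$. We write $\|\cdot\|$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_*$ for the Frobenius, operator and nuclear norms. The matrix $\Gamma_{\mathcal O}$ is $\Gamma$ with treated cells set to zero, and $\|\Gamma\|_{\mathcal O}=\|\Gamma_{\mathcal O}\|$. A matrix is *additive* if it has the form $\alpha\mathbf 1'+\mathbf 1\xi'$.

**Assumption 1** (*Functional form and errors*). The untreated outcomes are
$$Y(0)=\textstyle\sum_j\beta_jX^j+L+\varepsilon,\qquad L=\alpha\mathbf 1'+\mathbf 1\xi'+\Lambda F',$$
where $\Lambda$ and $F$ have a fixed number $r\ge0$ of columns. The $\varepsilon_{it}$ are independent and uniformly sub-Gaussian, with mean zero and variance $\sigma^2>0$.

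We treat $D$, $L$ and the covariates as nonrandom, so treatment may depend on the loadings and factors.

**Assumption 2** (*Cohort design*). Units are divided into finitely many cohorts $a$, and periods into finitely many groups $b$. Each block $(a,b)$ is entirely treated or entirely untreated. The untreated blocks, written $a\sim b$, are the edges of a fixed connected bipartite graph. Each vertex $v$, whether cohort or group, has size $n_v$ with $n_v/n\to\nu_v>0$.

Groups need not be intervals, and reversals are allowed. Without connectedness, even an additive model cannot identify all the counterfactual means.

**Assumption 3** (*Strong factors*). Let $\bar\Lambda=(\mathbf 1,\Lambda)$ and $\bar F=(\mathbf 1,F)$. All singular values of their row blocks $\bar\Lambda_a$ and $\bar F_b$ are of exact order $\sqrt n$.

**Assumption 4** (*Covariates*). There are finitely many covariates, possibly none. Each $X^j$ is an additive matrix plus $\Lambda\Theta_jF'+\tilde X^j$, where $\Theta_j$ is bounded, $\|\tilde X^j\|=O(n)$ and $\|\tilde X^j\|_{\rm op}=o(n^{3/4})$. The Gram matrix of the $\tilde X^j_{\mathcal O}/n$ has eigenvalues bounded away from zero.

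The operator norm condition follows Moon and Weidner (2015).

**Estimand.** The target is $ATT=|\mathcal M|^{-1}\sum_{\mathcal M}[Y_{it}(1)-Y_{it}(0)]$.

**Estimation strategy.** Fix a working number of factors $R$. IFEct minimizes
$$RSS=\big\|Y-\textstyle\sum_j\tilde\beta_jX^j-M\big\|_{\mathcal O}^2$$
over $\tilde\beta$ and over matrices $M$ that are additive plus $\hat\Lambda\hat F'$, where $\hat\Lambda,\hat F$ have $R$ columns. If the infimum is not attained, we take any fit within one of it. With fitted values $\hat Y_{it}(0)$, define
$$\widehat{ATT}_R=\frac1{|\mathcal M|}\sum_{\mathcal M}[Y_{it}-\hat Y_{it}(0)],\qquad MSE_R=\frac1{|\mathcal M|}\sum_{\mathcal M}[\hat Y_{it}(0)-\mathbb E Y_{it}(0)]^2 .$$
The case $R=0$ is the fixed effects counterfactual (FEct) estimator.

### 2.2. Three Results

Define
$$h=\lim_{n\to\infty}\ \max\Big\{\frac{|I|}{N}+\frac{|J|}{T}:\ \emptyset\ne I\times J\subseteq\mathcal M\Big\}.$$
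The inequality $h<1$ is a strict form of Hall's marriage condition. All proofs are in the Supporting Information.

**Proposition 1** (*Consistency with redundant factors*). Let Assumptions 1–4 hold.

(a) Suppose $R=r$, or $R>r$ and $h<1$. Then a minimizer exists with probability tending to one, $MSE_R=O_p(1/n)$, and $\widehat{ATT}_R-ATT\overset p\to0$.

(b) Suppose $R>r$ and $h\ge1$. Then $n\,MSE_R\overset p\to\infty$.

Let $\mathcal T=\{\bar A\bar F'+\bar\Lambda\bar B'\}$ be the tangent space of the true model, with $\bar A,\bar B$ arbitrary. Let $\omega$ be the element of $\{\tau_{\mathcal O}:\tau\in\mathcal T\}$ such that
$$\Omega=D/|\mathcal M|-\omega\quad\text{is orthogonal to }\mathcal T.$$
Under normal errors, $\sigma^2\|\omega\|^2$ is the Cramér–Rao bound for the mean of $L$ over $\mathcal M$ when $r$ and $\beta$ are known. Define $\hat\Omega$ in the same way from $(\mathbf 1,\hat\Lambda)$ and $(\mathbf 1,\hat F)$, using all $R$ fitted factors. Put $\hat\sigma^2=RSS/|\mathcal O|$.

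**Proposition 2** (*Efficient inference*). In the setting of Proposition 1(a), let the errors be normal. Then $\|\Omega\|\asymp1/n$ and
$$\widehat{ATT}_R-ATT=\langle\Omega,\varepsilon\rangle+o_p(1/n),\qquad \frac{\widehat{ATT}_R-ATT}{\hat\sigma\|\hat\Omega\|}\overset d\to N(0,1).$$

For the converse, consider staggered adoption with $m\ge2$ cohorts of sizes $N_a$ and $m$ consecutive groups of sizes $T_b$, where $a\sim b$ exactly when $b\le a$. Cohort $m$ is never treated. Call the design *front-loaded* if $\lim N_a/T_a$ is strictly decreasing in $a$. Such designs have $h>1$. For every $m$, taking these ratios nearly equal makes $h$ arbitrarily close to one.

**Proposition 3** (*Exact rate of failure*). Take a front-loaded design with normal errors, no covariates and $r=0$. For $R=1$, a minimizer exists with probability tending to one, and
$$n^{2-m/2}\big(\widehat{ATT}_1-\widehat{ATT}_0\big)\overset d\to\kappa\sigma\,\frac{\zeta_0\,\zeta_m}{\zeta_1\cdots\zeta_{m-1}} .$$
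Here $\kappa>0$ depends only on the design, and the $\zeta_j$ are independent standard normals. The left side is asymptotically independent of $n(\widehat{ATT}_0-ATT)$, which is normal with bounded variance.

For $m=2$, IFEct therefore keeps the rate $1/n$, but its limit law has no mean. For $m=3$ the rate falls to $n^{-1/2}$. For $m=4$ it is inconsistent, and for $m\ge5$ it diverges.

**Remark: Why the threshold is one.** The following intuition guides the proofs. A redundant factor absorbs the most noise when its fitted sum of squares is spread evenly over units and over periods. Its squared entries have product form, and product weights on $\mathcal O$ can have even margins exactly when $h<1$. Otherwise, least squares pushes the factor toward zero on some untreated blocks, which inflates it on treated blocks.

## 3. Diagnostics

The index $h$ depends only on $D$.

- **Simultaneous adoption.** We have $h<1$ exactly when the share of treated units is below the share of pretreatment periods.
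- **Staggered adoption.** We have $h<1$ exactly when, at each adoption date, the share of units treated by that date is below the share of periods preceding it.
- **Reversals.** It suffices that the largest treated share within a unit and the largest treated share within a period sum to less than one.

As an example, divide the sample into four equal spans, with one cohort adopting after each of the first three and a fourth never adopting. Cohort shares of 10, 20, 30 and 40 percent give $h=0.85$, and Proposition 2 applies for every $R\ge r$. The reverse order gives $h=1.2$, and Proposition 3 gives inconsistency.

When $h\ge1$, a consistent criterion in the style of Bai and Ng (2002) restores valid inference.

**Corollary** (*A remedy*). Under Assumptions 1–4, fix $R_{\max}\ge r$, and let $\hat R$ minimize $\inf RSS+Rn^{3/2}$ over $0\le R\le R_{\max}$. Then $\Pr(\hat R=r)\to1$. Hence Proposition 1(a) and, under normal errors, Proposition 2 hold for $\hat R$ whatever the value of $h$.

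## 4. Conclusion

Whether extra factors are harmless for imputation is a property of the treatment pattern. Within our assumptions, the results suggest a short checklist:

- Compute $h$ from the treatment matrix.
- If $h<1$, any fixed upper bound on the number of factors can be used.
- If $h\ge1$, select the number of factors with a consistent criterion.

We have derived the law of the ATT estimator above the threshold only in the setting of Proposition 3. For other ranks and designs, Proposition 1(b) shows that the imputation rate is lost, but that law remains open.

---

# Supporting Information

## A. Notation and Tools

Set $\sigma=1$, $k=R-r$ and $E=\varepsilon_{\mathcal O}$. Statements hold with probability tending to one, uniformly over the fits considered. A matrix is $O(t)$ if its operator norm is; in particular $E=O(\sqrt n)$. Restriction to $\mathcal O$ multiplies ranks and operator norms by at most a constant. The *gain* of a matrix is
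$$\mathcal G(\Gamma)=2\langle E,\Gamma\rangle-\|\Gamma\|_{\mathcal O}^2 .$$

**An orthogonal decomposition.** For a cohort $a$, let $P_a$ project off the columns of $\bar\Lambda_a$. Let $P^a$ project off the columns of $\bar F$ restricted to the groups $b\sim a$. Define $P_b$ and $P^b$ symmetrically. Then $P^v_\circ=P^v-\bigoplus_{w\sim v}P_w$ is a projection of bounded rank.

Write $\Gamma_{ab}$ for a block, $\Gamma_{ba}=\Gamma_{ab}'$, and $\Gamma_v=(\Gamma_{vw})_{w\sim v}$ for the untreated strip of $v$. Then $\Gamma_{\mathcal O}$ is the orthogonal sum of the pieces
$$P_v\Gamma_v(I-P^v),\qquad W_v=P_v\Gamma_vP^v_\circ,\qquad Z_{ab}=P_a\Gamma_{ab}P_b,\qquad (I-P_a)\Gamma_{ab}(I-P_b).$$
Let $\Gamma^t$ collect the pieces of the first kind. Let $\Gamma^c$, the *core*, collect those of the last kind. The matrix $S_v=P_v\Gamma_vP^v$ consists of $W_v$ and the $Z_{vw}$.

**Consequences of connectedness.** For any matrix $A$ with $N$ rows and any $\tau\in\mathcal T$,
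$$\min_\theta\|A-\bar\Lambda\theta\|\le C\sum_b\|P^bA^b\|,\qquad \|\tau\|\le C\|\tau\|_{\mathcal O},\tag{1}$$
where $A^b$ stacks the blocks $A_a$ with $a\sim b$. For the first bound, regress each $A^b$ on $\bar\Lambda$ and use Assumption 3 to compare the coefficients of groups that share a cohort.

For the second, write $\tau=\bar A\bar F'+\bar\Lambda\bar B'$. Since $\tau_bP^b=\bar F_b(P^b\bar A^b)'$, the first bound lets us take $\|\bar A\|\le C\|\tau\|_{\mathcal O}/\sqrt n$. The same bound then follows for $\bar B$. Thus $\omega$ is well defined and $\|\Omega\|\asymp1/n$.

**Published results.** We use the Hanson–Wright, Sudakov–Fernique and Chevet inequalities and Gaussian concentration (see Vershynin 2018), and the Marchenko–Pastur law with convergence of the largest eigenvalue. We also use the following.

*(R1) Matrix scaling* (Rothblum and Schneider 1989). Give the vertices of a connected bipartite graph positive totals that sum to the same number $t$ on each side. The following are equivalent:

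1. Some positive edge weights have these vertex totals.
2. Some positive product weights $x_ax_b$ have them.
3. Any two nonempty sets on opposite sides with no edge between them have combined total less than $t$.

*(R2) Matrix concentration.* Let $X$ be a sum of independent, centered, symmetric $p\times p$ matrices of operator norm at most $\rho$. Put $\varsigma^2=\|\mathbb EX^2\|_{\rm op}$, and let $\upsilon^2$ be the operator norm of the covariance matrix of the entries of $X$. For fixed $G\succ0$, with probability at least $1-(p+1)e^{-t}$,
$$X\preceq G^{-1}+\mathbb E[XGX]+C\{(\upsilon\varsigma)^{1/2}\log^{3/4}p+\upsilon t^{1/2}+\rho^{1/3}(\varsigma t)^{2/3}+\rho t\}I .$$
This follows by applying Brailovskaya and van Handel (2024, Theorem 2.6), the spectral bound of Bandeira, Boedihardjo and van Handel (2023), and Lehner's (1999) formula to $X-G^{-1}-\mathbb E[XGX]$.

**A concave program.** For edge weights $\pi_{ab}\ge0$ with vertex totals $\pi_v$, let
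$$\Phi(\pi)=2\sum_v\sqrt{\nu_v\pi_v}-\sum_{a\sim b}\pi_{ab},\qquad\Phi^*=\max\Phi .$$
Since $\Phi$ depends only on the totals, (R1) shows that $\Phi^*$ is also its supremum over positive product weights.

From now on $\pi_v>0$ denotes the totals of a maximizer, and $s_v=\sqrt{\nu_v/\pi_v}$. The first-order conditions are $s_a+s_b\le1$ on edges, with equality where the weight is positive. Hence $0<s_v<1$ and $\Phi^*=\sum_v\nu_v/s_v$. Moreover,
$$\text{positive edge weights with totals }\pi_v\text{ exist}\iff h<1.\tag{2}$$
Indeed, such weights force $s_a+s_b=1$ on every edge. Then $s_v$ is constant on each side, so $\pi_v\propto\nu_v$ on each side, and (R1) gives $h<1$.

Conversely, let $h<1$. Take $s_a=\lim\sqrt N/(\sqrt N+\sqrt T)$ and $s_b=1-s_a$. By (R1), some product weights $x_ax_b$ have totals $\nu_v/s_v^2$, and they satisfy the first-order conditions. When $h<1$ we fix these $x_v$ and put $d_v=\sum_{w\sim v}x_w$, so that $\pi_v=x_vd_v$.

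## B. Proofs

### B.1. Consistency with Redundant Factors

**Lemma 1.** For fixed $q$, uniformly over $\Gamma$ of rank at most $q$,
$$\langle E,\Gamma-\Gamma^t\rangle\le\sum_v\sqrt{n_v}\,\|S_v\|_*+o(\sqrt n)\|\Gamma\|_{\mathcal O}.$$
This also holds if $\bar\Lambda$ and $\bar F$ have no columns.

*Proof.* Let $\|\Gamma\|_{\mathcal O}=1$. The core lies in a fixed space of bounded dimension, so it contributes $o(\sqrt n)$. Choose $U_v$ with $q$ orthonormal columns in the range of $P_v$, whose span contains the columns of $S_v$. Then $Z_{vw}=U_vC_{vw}U_w'$ and $W_v=U_vC_vO_v'$, where $O_v$ is a fixed orthonormal basis for the range of $P^v_\circ$. The coefficient array $C$ has bounded dimension and norm at most one.

Fix $C$. Define a symmetric matrix $X$ through the following quadratic form in $z=(z_0,(U_v)_v)$:
$$z'Xz=2\sum_{a\sim b}\langle E_{ab},U_aC_{ab}U_b'\rangle+2z_0\sum_v\langle E_v,U_vC_vO_v'\rangle .$$
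It is linear in $E$, with $\upsilon=O(1)$ and $\varsigma=O(\sqrt n)$. Truncating and restandardizing the errors changes $E$ by $o(1)$ and gives $\rho=O(\log n)$. With $t=\log^2n$, the error term in (R2) is $o(\sqrt n)$.

Put $\Sigma_v=\sum_{w\sim v}C_{vw}C_{vw}'+C_vC_v'=U_v'S_vS_v'U_v$. Take $G=1\oplus\bigoplus_v(G_v\otimes I)$ with $G_v=(n_v\Sigma_v+I)^{-1/2}$. The orthonormal coordinates of $E$ are uncorrelated, so $\mathbb E[XGX]$ is block diagonal. Its block $v$ is at most $(\sum_{w\sim v}n_wC_{vw}G_wC_{vw}'+C_vC_v')\otimes I$. Its scalar block is at most $\sum_vn_v\operatorname{tr}(C_v'G_vC_v)$. Therefore, for $z_0=1$ and all orthonormal $U_v$,
$$z'Xz\le\sum_v\operatorname{tr}(G_v^{-1}+n_vG_v\Sigma_v)+o(\sqrt n)\le2\sum_v\sqrt{n_v}\|S_v\|_*+o(\sqrt n).$$
A union bound over a $1/n$-net of arrays $C$ finishes the proof. ∎

**Lemma 2.** Some admissible $M$ has $\mathcal G(M-L)\ge\|E^t\|^2+kn\Phi^*-o(n)$.

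*Proof.* We can write $E^t=(\bar A^0\bar F'+\bar\Lambda\bar B^{0\prime})_{\mathcal O}$. Here $\bar A^0,\bar B^0=O(1)$ are linear in $E^t$, and their blocks lie in the ranges of the $P_v$. Add these matrices to $(\alpha,\Lambda)$ and $(\xi,F)$. This changes $L$ on $\mathcal O$ by $E^t+O(1)$.

Next add $\sqrt n\,UV'$, where $U$ and $V$ have $k$ columns. Denote the blocks of both by $U_v$, and take them in the ranges of the $P_v$. By orthogonality, it suffices to achieve $\mathcal G(\sqrt nUV')\ge kn\Phi^*-o(n)$.

First let $E$ be normal, and work inside the ranges of the $P_v$. Take arbitrary $x_v>0$, with $d_v=\sum_{w\sim v}x_w$. We use a Lanczos-type recursion, starting from uniformly random unit vectors $u^0_b$ and alternating between the two sides. At step $\ell$, reveal the vectors $E_{vw}u_w^\ell$. Project $\sum_{w\sim v}\sqrt{x_w}E_{vw}u_w^\ell$ off every vector chosen or revealed at $v$ before this step, and normalize the result to get $u_v^{\ell+1}$.

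Given the past, the projections of the $E_{vw}u_w^\ell$ are independent standard normal vectors. Hence
$$\sum_{w\sim v}\sqrt{x_w}\,u_v^{\ell+1\prime}E_{vw}u_w^\ell=\sqrt{n_vd_v}+O_p(1),\qquad u_v^{j\prime}E_{vw}u_w^\ell=0\quad(j\ge\ell+3).$$
Take $k$ disjoint windows of $2J$ consecutive steps. Let each column of $U_v$ be $\sqrt{x_v/J}$ times the sum of the $u_v^\ell$ in one window. Then $U_v'U_v=x_vI$ and
$$\mathcal G(\sqrt nUV')\ge kn\Big\{2(1-1/J)\sum_v\sqrt{\nu_vx_vd_v}-\sum_{a\sim b}x_ax_b-o_p(1)\Big\}.$$
Suitable $x$ and $J$ bring the expression in braces arbitrarily close to $\Phi^*$. By rotation invariance, all entries of $U$ and $V$ are at most $n^{-1/2}\log n$ in absolute value.

For general errors, we use Lindeberg replacement as in Chatterjee (2005). Maximize the gain over an $n^{-3}$-net of the pairs $(U,V)$ satisfying this entry bound. The net has $e^{O(n\log n)}$ points. Replacing the maximum by the log-sum-exp function $f$ with inverse temperature $\log^2n$ therefore costs $o(n)$.

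For $\psi$ with three bounded derivatives, the third derivative of $\psi(f/n)$ in any one error is $O(n^{-5/2}\log^{10}n)$. Replacing all $O(n^2)$ errors by normals thus changes $\mathbb E\psi(f/n)$ by $o(1)$, and the lower bound transfers. ∎

For a fit $(\tilde\beta,M)$, put $\phi=\tilde\beta-\beta$, $\tilde X\phi=\sum_j\phi_j\tilde X^j$, and
$$L_\phi=L-\textstyle\sum_j\phi_j(X^j-\tilde X^j),\qquad\Delta=M-L_\phi .$$
The imputation error is $\Delta+\tilde X\phi$. From here on, $W_v$, $Z_{ab}$ and $S_v$ refer to $\Delta$.

**Lemma 3.** Every fit within $O(1)$ of the infimum satisfies:

1. $\phi=O(n^{-1/2})$ and $\|\Delta\|_{\mathcal O}=O(\sqrt n)$.
2. $\Delta^t-E^t$, $\Delta^c$ and all $W_v$ are $o(\sqrt n)$.
3. $S_v$ has $k$ singular values $\sqrt{n\pi_v}\,(1+o(1))$, and the others are $O(1)$.

*Proof.* We have $|\langle E,\tilde X^j\rangle|\le n\log n$ and $\langle\Delta_{\mathcal O},\tilde X^j\rangle=o(n^{3/4})\|\Delta\|_{\mathcal O}$. So every fit satisfies
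$$RSS-\|E\|^2\ge c(\|\Delta\|_{\mathcal O}^2+n^2\|\phi\|^2)-Cn.\tag{3}$$
Comparison with the true parameters gives the first claim. The same bounds then give $RSS-\|E\|^2\ge-\mathcal G(\Delta)-o(n)$, so $\mathcal G(\Delta)$ obeys the lower bound of Lemma 2. Note that $L_\phi$ is additive plus $\Lambda(I+O(n^{-1/2}))F'$.

The doubly centered strip of $M$ at $v$ has rank at most $R$. Express it in orthonormal bases whose first $r$ vectors span the centered loadings and factors. The leading $r\times r$ block has singular values of order $n$, the off-diagonal blocks are $O(\sqrt n)$, and the remaining block is $S_v$. The Schur complement has rank at most $k$ and equals $S_v+O(1)$. Thus the singular values satisfy $\sigma_j(S_v)=O(1)$ for $j>k$.

Since $s_a+s_b\le1$, we have $\sum_vs_v\|S_v\|^2\le\sum_{a\sim b}\|Z_{ab}\|^2+\sum_vs_v\|W_v\|^2$. Apply Lemma 1 and complete squares:
$$\begin{aligned}\mathcal G(\Delta)\le{}&\|E^t\|^2+kn\Phi^*+o(n)-\|\Delta^t-E^t\|^2-\|\Delta^c\|^2\\&-\sum_v(1-s_v)\|W_v\|^2-\sum_v\sum_{j\le k}s_v\big(\sigma_j(S_v)-\sqrt{n\pi_v}\big)^2 .\end{aligned}$$
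Each subtracted term must therefore be $o(n)$. ∎

**Proof of Proposition 1.** Let $\hat U_v$ hold the $k$ leading left singular vectors of $S_v$. For every block, treated or not, put $z_{ab}=z_{ba}'=n^{-1/2}\hat U_a'\Delta_{ab}\hat U_b$. By Lemma 3,
$$Z_{ab}=\sqrt n\,\hat U_az_{ab}\hat U_b'+O(1)\ \ (a\sim b),\qquad\sum_{w\sim v}z_{vw}z_{vw}'=\pi_vI+o(1).\tag{4}$$
Let $\dot\Lambda_a$ be $\Lambda_a$ with centered columns. Put $Q_a=[\dot\Lambda_a(\dot\Lambda_a'\dot\Lambda_a)^{-1},\,n^{-1/4}\hat U_a]$, and define $Q_b$ likewise. These matrices annihilate additive effects. Hence
$$C_{ab}:=Q_a'M_{ab}Q_b=J_aJ_b',\qquad J_a=Q_a'\hat\Lambda_a,\quad J_b=Q_b'\hat F_b,$$
where the $J_v$ are $R\times R$. On every block with $\Delta_{ab}=O(\sqrt n)$,
$$C_{ab}=\begin{pmatrix}I_r+O(n^{-1/2})&O(n^{-1/4})\\O(n^{-1/4})&z_{ab}\end{pmatrix}.\tag{5}$$

*Part (b).* If the claim fails, there is a sequence of realizations satisfying (4) along which $n\,MSE_R$ is bounded. Then (5) holds on all blocks, and along a subsequence every $z_{ab}$ converges.

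The full block matrix $(C_{ab})$ has rank at most $R$. Its limit is the direct sum of a matrix of rank $r$ and $(z_{ab})$. So in the limit $z_{ab}=y_ay_b'$ with $k\times k$ matrices $y_v$, which are invertible by (4). The edge weights $\|z_{ab}\|^2/k$ are then positive and have totals $\pi_v$. By (2), this contradicts $h\ge1$.

*Part (a).* When $k>0$, we first show that
$$z_{ab}z_{ab}'=x_ax_bI+o(1)\qquad(a\sim b).\tag{6}$$
Put $\tilde J_v=\operatorname{diag}(\sqrt{x_v}I_r,I_k)J_v$. By (4) and (5), $\tilde J_v(\sum_{w\sim v}\tilde J_w'\tilde J_w)\tilde J_v'=\pi_vI+o(1)$, so $\tilde J_v$ is invertible. Let $H_a=x_a(\tilde J_a'\tilde J_a)^{-1}$ and $H_b=\tilde J_b'\tilde J_b/x_b$. Up to factors $1+o(1)$ in the semidefinite order,
$$H_a=\sum_{b\sim a}\frac{x_b}{d_a}H_b,\qquad H_b^{-1}=\sum_{a\sim b}\frac{x_a}{d_b}H_a^{-1}.$$
The matrix harmonic mean is at most the arithmetic mean. So for every vector $y$, the function $v\mapsto y'H_vy$ is at most $1+o(1)$ times its average over neighbors. Moving along edges from a vertex where it is largest shows that it is constant up to a factor $1+o(1)$. Thus $\tilde J_a\tilde J_b'\tilde J_b\tilde J_a'=x_b\tilde J_aH_b\tilde J_a'=x_ax_bI+o(1)$, which proves (6).

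Matrices of the form (5), with the lower right block and its inverse bounded, are closed under transposes, products and inverses. Reparametrize $(\hat\Lambda,\hat F)$ so that one $J_a$ equals $I$. Along a spanning tree, every $J_v$ then has this form. For $k=0$ this step needs no condition on $h$.

Multiply the columns of $M$ in group $b$ by $Q_b(J_b')^{-1}$. On the cohorts $a\sim b$, this gives
$$\hat\Lambda=[\Lambda+O(1),\ O(n^{1/4})]+\mathbf 1c_b'$$
for some vector $c_b$. Comparing groups that share a cohort, we may use a single $c_b$ throughout and absorb it in the period effects. The same argument applies to $\hat F$.

So $\Delta$ is an additive matrix plus $O(\sqrt n)$. By (1) and Lemma 3, the additive part is also $O(\sqrt n)$. Hence $\|\Delta+\tilde X\phi\|^2=O(n)$, which gives the rate and consistency. Near-minimizers form a bounded subset of a closed model set, so the minimum is attained. ∎

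**Proof of the Corollary.** For $R\ge r$, (3) gives $\inf RSS=\|E\|^2+O(n)$. Now let $R<r$. Either $\|\phi\|\ge c$, or each doubly centered block of $L_\phi$ has $r$ singular values of order $n$, which forces $\|\Delta\|_{\mathcal O}\ge cn$. In both cases (3) gives $RSS\ge\|E\|^2+c'n^2$. The penalty lies between these two orders. ∎

### B.2. Efficient Inference

We must show that the redundant factors are nearly orthogonal to the true ones within each cohort and group. The tool is a resolvent estimate, proved by the Schur complement method for local laws (Erdős and Yau 2017).

Given symmetric $k\times k$ matrices $H_v$, define an operator $K$ on arrays $y=(y_v)$, where $y_v$ has $k$ columns in the range of $P_v$:
$$(Ky)_v=y_vH_v-n^{-1/2}\sum_{w\sim v}P_vE_{vw}y_w .$$
Put $\eta=n^{-1/2}$ and $G=(K-\mathrm i\eta)^{-1}$.

**Lemma 4.** Let the errors be normal, $h<1$ and $\epsilon_n\to0$. Let $\gamma_v$ have $k$ columns in the range of $P^v_\circ$, and put $\gamma^2=\sum_v\|\gamma_v\|^2$ and $g_v=n^{-1/2}P_vE_v\gamma_v$. Uniformly over the $\gamma_v$ and over $\|H_v-d_vI\|\le\epsilon_n$,
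$$\langle g,Gg\rangle=\sum_vs_vx_v\|\gamma_v\|^2+o(\gamma^2),\qquad\eta\|Gg\|^2=o(\gamma^2).$$

*Proof.* In orthonormal coordinates, let $m_v=n^{-1}\sum_{j\in v}G_{jj}$, where the $G_{jj}$ are the $k\times k$ diagonal blocks. Put $\mu_v=m_v/(s_vx_v)$, so that $\operatorname{Im}\mu_v\succeq0$. A bar denotes the neighbor average, as in $\bar\mu_v=\sum_{w\sim v}(x_w/d_v)\mu_w$.

*Step 1: An approximate equation.* Fix a small $\delta>0$. Suppose that $\|\mu_v\|_{\rm op}\le1+\delta$ and $(1-\delta)d_vI\preceq H_v\preceq CI$ for all $v$.

Let $G^{(j)}$ be the resolvent with coordinate $j$ removed. It differs from $G$ by a matrix of rank at most $k$ and norm at most $2/\eta$. Thus its normalized partial traces are $m_w+o(1)$, and $\|G^{(j)}\|^2=\operatorname{Im}\operatorname{tr}G^{(j)}/\eta=O(n/\eta)$. The Schur complement formula and the Hanson–Wright inequality give
$$G_{jj}^{-1}=H_v-\sum_{w\sim v}m_w+O\big((n\eta)^{-1/2}\log^2n\big)\qquad(j\in v).$$
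This is uniform in $H$ by a union bound over a net of polynomial size, because resolvents are $\eta^{-2}$-Lipschitz in $H$. Inverting and averaging over $j$,
$$\mu_v=s_v\big(H_v/d_v-(1-s_v)\bar\mu_v\big)^{-1}+o(1).\tag{7}$$

*Step 2: Uniqueness.* Consider exact solutions of (7) with $H_v=d_vI$ and $\operatorname{Im}\mu_v\succeq0$. In terms of $\theta_v=s_v(I-\mu_v)$, the equation is $\theta_v=\bar\theta_v\mu_v$ with $\mu_v=(I+\bar\theta_v/s_v)^{-1}$. Therefore
$$\operatorname{Re}\theta_v=\mu_v^*(\operatorname{Re}\bar\theta_v)\mu_v+\theta_v^*\theta_v/s_v .$$
The set $\{\theta:\operatorname{Re}\theta\succeq t\,\theta^*\theta\}$ is convex for $t\ge0$. If it contains all $\theta_v$, the display shows that so does the set for $t+1$. Starting from $t=0$, we find that $\mu=I$ is the only solution with all $\|\mu_v\|_{\rm op}\le1$.

This solution is also isolated. Near it, $\theta_v=\bar\theta_v-\bar\theta_v^2/s_v+O(\|\theta\|^3)$. By connectedness, $\theta_v=\vartheta+O(\|\theta\|^2)$ for a single matrix $\vartheta$. Summing against the stationary weights $\pi_v$ gives $\vartheta^2=O(\|\theta\|^3)$.

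Nonzero solutions tending to zero would thus yield, after normalization, a matrix $\vartheta\ne0$ with $\vartheta^2=0$ and $\operatorname{Im}\vartheta\preceq0$. Its trace is zero, so $\operatorname{Im}\vartheta=0$. A Hermitian nilpotent matrix vanishes, which is a contradiction. By compactness, for small $\delta$, $\mu=I$ is the only solution with norms at most $1+\delta$.

*Step 3: Continuity.* Start from $H_v=\lambda d_vI$ with $\lambda$ a large constant, where all $\|\mu_v\|_{\rm op}<1$. Decrease $\lambda$ to $1+\epsilon$. The largest norm cannot reach one, since (7) would bound it by $\max_vs_v/(s_v+\epsilon)+o(1)$.

Then move linearly to the desired $H$. By Step 2 and compactness, every approximate solution on this segment with norms at most $1+\delta$ is arbitrarily close to $I$ when $\epsilon$ is small and $n$ is large. So the norms never reach $1+\delta$, and $m_v=s_vx_vI+o(1)$.

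Finally, the finitely many columns of the $P_vE_vO_v$ are independent standard normal vectors in the ranges of the $P_v$, and they are independent of $K$. The Hanson–Wright inequality gives $\langle g,Gg\rangle=\sum_v\operatorname{tr}(\gamma_vm_v\gamma_v')+o(\gamma^2)$. The imaginary part of the left side is $\eta\|Gg\|^2$. ∎

**Proof of Proposition 2.**

*Step 1: A normal form.* We know that $\Delta=O(\sqrt n)$ on all cells. Let $\Pi_\Lambda$ and $\Pi_F$ project off $\bar\Lambda$ and $\bar F$, and let $\dot\Lambda,\dot F$ be $\Lambda,F$ with centered columns. Apply block elimination to the doubly centered $M$, with pivot $\Psi=\dot\Lambda^+M\dot F^{+\prime}=I+O(n^{-1/2})$. This gives
$$M=\text{additive}+(\Lambda+A)\Psi(F+B)'+\sqrt nUV',\qquad\Delta=\tau+A\Psi B'+\sqrt nUV'.$$
Here $\tau=\Delta-\Pi_\Lambda\Delta\Pi_F\in\mathcal T$, $A=\Pi_\Lambda\tau\dot F^{+\prime}\Psi^{-1}=O(1)$, and similarly $B=O(1)$. The matrices $U\perp\bar\Lambda$ and $V\perp\bar F$ have $k$ columns.

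The residual $\hat E=(E-\Delta-\tilde X\phi)_{\mathcal O}$ is $O(\sqrt n)$ and satisfies the normal equations
$$\hat E(\mathbf 1,F+B,V)=0,\qquad\hat E'(\mathbf 1,\Lambda+A,U)=0,\qquad\langle X^j,\hat E\rangle=0.\tag{8}$$
Hence $\hat E_v(I-P^v)=O(1)$. Also $\langle\tilde X^j,\hat E\rangle=-\langle A\Theta_jB',\hat E\rangle=O(\sqrt n)$. With the bounds preceding (3), this gives $\phi=o(n^{-3/4})$ and $\tilde X\phi=o(1)$.

*Step 2: The redundant factors.* Suppose $k>0$. Denote the blocks of $U$ and $V$ by $U_v$, and put $u_v=P_vU_v$ and $c_v=U_v-u_v$. A superscript $v$ stacks the blocks of the neighbors of $v$. Let $\gamma_v=P^vc^v$, so that $P^vU^v=u^v+\gamma_v$.

We have $Z_{ab}=\sqrt n\,u_au_b'+O(1)$. By (4) and (6), we can normalize $(U,V)$ so that $u_v'u_v=x_vI+o(1)$ for all $v$. Since $W_v=\sqrt n\,u_v\gamma_v'+O(1)$, Lemma 3 gives $\gamma=o(1)$. The stacked $c_a$ are orthogonal to $\bar\Lambda$ and the stacked $c_b$ to $\bar F$, so (1) gives $c_v=O(\gamma)$. Note also that
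$$P_v\hat E_vP^v=P_vE_vP^v-\sqrt n\,u_v(u^v+\gamma_v)'+O(1).\tag{9}$$

We use the equations $\hat E_vU^v=0$ twice. First, applying $P_v$ and (9) gives $Ku=g+O(\eta)$, with $H_v=U^{v\prime}P^vU^v=d_vI+o(1)$. Thus $u=G(g+O(\eta))$. Since $G$ is symmetric, Lemma 4 gives
$$\langle g,u\rangle=\sum_vs_vx_v\|\gamma_v\|^2+o(\gamma^2)+o(\eta^{1/2}\gamma).$$

Second, pair the equations with $c_v$ and sum over $v$. The core of $\hat E$ is $o(\sqrt n)$, so $\sum_v\langle u_v,\hat E_vc^v\rangle=o(\sqrt n\gamma^2)$. Replacing $c^v$ by $\gamma_v$ costs $O(\gamma)$. Then (9) gives
$$\langle g,u\rangle=\sum_vx_v\|\gamma_v\|^2+o(\gamma^2)+O(\eta\gamma).$$
Because $s_v<1$, the last two displays force $\gamma=o(n^{-1/4})$. Hence $c_v=o(n^{-1/4})$.

*Step 3: The true factors.* By Lemma 3, $\Delta_{\mathcal O}=E^t+Z+o(\sqrt n)$, where $Z$ collects the $Z_{ab}$. With Step 2, this gives $\tau_{\mathcal O}=E^t+o(\sqrt n)$. By (1), $\tau=\bar A^0\bar F'+\bar\Lambda\bar B^{0\prime}+o(\sqrt n)$, in the notation of Lemma 2. Therefore $A=A^0+o(1)$, where $A^0$ consists of the last $r$ columns of $\bar A^0$. In particular $(I-P_a)A_a=o(1)$. The same holds for $B$.

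*Step 4: The expansion.* Every element of $\mathcal T$ is the sum of a core matrix, with blocks $\bar\Lambda_a(\Xi_a+\Xi_b)\bar F_b'$, and an element whose core vanishes on every block. The latter is orthogonal to $D$. So $\omega$ and $\Omega$ are core matrices. By the proof of (1), $\omega=(\mathsf A\bar F'+\bar\Lambda\mathsf B')_{\mathcal O}$, where $\mathsf A,\mathsf B=O(n^{-3/2})$ are nonrandom and their blocks are annihilated by the $P_v$.

We have the identity
$$\widehat{ATT}_R-ATT=\langle\Omega,\varepsilon\rangle-\langle\Omega,\tau+A\Psi B'+\sqrt nUV'+\tilde X\phi\rangle+\langle\omega,\hat E\rangle .$$
Here $\langle\Omega,\tau\rangle=0$. The other three matrices in the second term have cores of size $o(1)$, by Steps 3, 2 and 1 respectively. So that term is $o(1/n)$.

For the last term, (8) and $\hat E=E-E^t-Z+o(\sqrt n)$ give
$$\langle\bar\Lambda\mathsf B',\hat E\rangle=-\langle(0,A^0)\mathsf B',E-E^t-Z\rangle+o(1/n).$$
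The matrix $Z$ contributes nothing, since $P_b\mathsf B_b=0$. The matrix $E-E^t$ is independent of $A^0$, so it contributes $O_p(n^{-3/2})$. The other half of $\omega$ is handled symmetrically. This proves the expansion.

*Step 5: The standard error.* By (3), $\hat\sigma\overset p\to1$. Moreover, $\|\omega\|^2$ is the maximum of $\langle D,\tau\rangle^2/(|\mathcal M|^2\|\tau\|_{\mathcal O}^2)$ over the core matrices of Step 4. Fixing one $\Xi_v=0$ makes the denominator positive definite. So $n^2\|\omega\|^2$ is a continuous function of the Gram matrices $\bar\Lambda_a'\bar\Lambda_a/n$ and $\bar F_b'\bar F_b/n$.

The fitted loadings $(\mathbf 1,\Lambda+A,\sqrt nU)$ have Gram matrices $\operatorname{diag}(\bar\Lambda_a'\bar\Lambda_a/n,\,x_aI)+o(1)$, and similarly for the factors. With block diagonal Gram matrices, the extra coordinates of $\Xi$ leave the numerator unchanged and only add to the denominator. Hence $\|\hat\Omega\|/\|\Omega\|\overset p\to1$. ∎

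### B.3. The Exact Rate of Failure

**Lemma 5.** Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $WW'$, where $W$ is a $p\times q$ standard normal matrix and $\sqrt p/(\sqrt p+\sqrt q)\to s\in(0,1)$. Then $\sum_{j\ge2}(\lambda_1-\lambda_j)^{-1}\overset p\to s$ and $\lambda_1-\lambda_2\overset p\to\infty$.

*Proof.* Let $p\le q$. The joint eigenvalue density vanishes at $\lambda_1=\lambda_2$ and at infinity, so its derivative in $\lambda_1$ integrates to zero. This gives
$$\mathbb E\sum_{j\ge2}(\lambda_1-\lambda_j)^{-1}=\tfrac12-\tfrac12(q-p-1)\,\mathbb E\lambda_1^{-1}\to s .$$
By the Marchenko–Pastur law, the bounded sum $\sum_{j\ge2}(\lambda_1-\lambda_j+\epsilon q)^{-1}$ converges in probability to a constant, which increases to $s$ as $\epsilon\downarrow0$. The difference between the two sums has nonnegative terms and arbitrarily small limiting expectation. This gives the first claim, and the term $j=2$ gives the second. For $p>q$, transpose and add $(p-q)/\lambda_1$. ∎

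**Proof of Proposition 3.** In this proof, $s_a=\lim\sqrt{N_a}/(\sqrt{N_a}+\sqrt{T_a})$, which is strictly decreasing in $a$.

*Step 1: Removing the additive effects.* Let $\mathcal U_a$ be the space of vectors that sum to zero, vanish on cohorts before $a$, and are constant on the union of cohorts after $a$. Let $\mathcal V_b$ be the space of vectors that sum to zero, vanish on groups after $b$, and are constant on the union of groups before $b$. Each family decomposes $\mathbf 1^\perp$ orthogonally.

For $b\le a$, matrices in $\mathcal U_a\otimes\mathcal V_b$ are supported on $\mathcal O$ and orthogonal to additive matrices. By a dimension count, they span the residual space of FEct. In these coordinates, IFEct fits blocks $z_{ab}u_av_b'$ to independent standard normal blocks $E_{ab}$, $b\le a$. Here $u_a,v_b$ are unit vectors and $(z_{ab})$ has rank at most one. The block dimensions differ from $N_a,T_b$ by at most one.

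We optimize over the closure of these fits, where the nearest point is almost surely unique. When all $z_{aa}\ne0$, the closure leaves the $z_{j+1,j}$ free and imposes
$$z_{ab}=\prod_{j=b}^{a-1}z_{j+1,j}\Big/\prod_{j=b+1}^{a-1}z_{jj}\qquad(a\ge b+2).\tag{10}$$
Let $e_{ab}=u_a'E_{ab}v_b$, and let $(\sigma_a,u_a^0,v_a^0)$ be the leading singular triple of $E_{aa}$. Fitting only the diagonal blocks gains $\sum_a\sigma_a^2$. So the optimum satisfies
$$\sum_a(\sigma_a^2-e_{aa}^2)+\sum_{b\le a}(z_{ab}-e_{ab})^2\le\sum_{b<a}e_{ab}^2.\tag{11}$$

Apply Lemma 1 without projections, and complete squares with multiplier $s_a$ for cohort $a$ and $1-s_b$ for group $b$. The gain is then at most $\sum_a\sigma_a^2-\sum_{b<a}(s_b-s_a)z_{ab}^2+o(n)$. Hence $z_{ab}=o(\sqrt n)$ for $b<a$, and the off-diagonal blocks gain $o(n)$. After choosing signs, $e_{aa}=\sigma_a(1+o(1))$.

*Step 2: Tightness.* Put $y_a=(u_a,v_a)$ and $y_a^0=(u_a^0,v_a^0)$, with signs such that $\langle y_a,y_a^0\rangle\ge0$. Let
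$$K_a=\sigma_a\begin{pmatrix}\sigma_aI&-E_{aa}\\-E_{aa}'&\sigma_aI\end{pmatrix},\qquad\theta_a=K_a^{1/2}y_a,\qquad B_a=(K_a^+)^{1/2}.$$
The kernel of $K_a$ is spanned by $y_a^0$. So $y_a=c_ay_a^0+B_a\theta_a$ with $0\le c_a\le1$. At the optimum,
$$\|\theta_a\|^2=2\sigma_a(\sigma_a-e_{aa})=(1+o(1))(\sigma_a^2-e_{aa}^2).$$
By Lemma 5, $\|B_a\|_{\rm op}\overset p\to0$, and the two diagonal blocks of $B_a^2$ have traces tending to $s_a$ and $1-s_a$.

Condition on the diagonal blocks, and fix a unit vector $(t_{ab})_{b<a}$. Unit vectors satisfy $\|uv'-\tilde u\tilde v'\|^2\le\|u-\tilde u\|^2+\|v-\tilde v\|^2$. The Sudakov–Fernique inequality therefore lets us replace $e_{ab}$ by $g_{ab}'u_a+\tilde g_{ab}'v_b$, with independent standard normal vectors. This gives
$$\mathbb E\sup_{\|\theta\|\le\ell}\sum_{b<a}t_{ab}e_{ab}\le C+\ell\Big(\sum_{b<a}t_{ab}^2(s_a+1-s_b)+o(1)\Big)^{1/2}.$$
The coefficient of $\ell$ is bounded away from one from below, since $s_a<s_b$. The supremum is 1-Lipschitz in the noise.

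Apply Gaussian concentration over a fine finite net of vectors $t$ and a fine geometric grid of radii $\ell$. For some constant $\varrho<1$, this gives $(\sum_{b<a}e_{ab}^2)^{1/2}\le O_p(1)+\varrho\|\theta\|$ uniformly over all configurations. By (11), $\theta$ and all $z_{ab}-e_{ab}$ are then $O_p(1)$, as are the $e_{ab}$ with $b<a$. In particular $c_a\overset p\to1$.

*Step 3: The limit of $z$.* The first-order conditions in $u_a$ and $v_a$ are
$$\sum_{b\le a}z_{ab}(E_{ab}v_b-z_{ab}u_a)=0,\qquad\sum_{j\ge a}z_{ja}(E_{ja}'u_j-z_{ja}v_a)=0.$$
Pairing the first with $u_a$ gives $z_{aa}=e_{aa}+O_p(n^{-1/2})=\sigma_a+O_p(n^{-1/2})$. The conditions therefore read
$$K_ay_a=\sum_{b<a}z_{ab}(E_{ab}v_b,0)+\sum_{j>a}z_{ja}(0,E_{ja}'u_j)+O_p(1).$$

For $b<a$, Chevet's inequality gives $B_a\left(\begin{smallmatrix}0&E_{ab}\\0&0\end{smallmatrix}\right)B_b=o_p(1)$. Put $p_{ab}=B_a(E_{ab}v_b^0,0)$, $q_{ab}=B_b(0,E_{ab}'u_a^0)$ and $\zeta_{ab}=u_a^{0\prime}E_{ab}v_b^0$. Then, up to $o_p(1)$,
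$$\theta_a=\sum_{b<a}z_{ab}p_{ab}+\sum_{j>a}z_{ja}q_{ja},\qquad e_{ab}=\zeta_{ab}+\langle p_{ab},\theta_a\rangle+\langle q_{ab},\theta_b\rangle .$$
The $\zeta_{ab}$ are independent standard normals. Given the diagonal blocks, the vectors in the first expression are independent and normal, with covariances of vanishing operator norm. So they are asymptotically orthogonal, with $\|p_{ab}\|^2\overset p\to s_a$ and $\|q_{ab}\|^2\overset p\to1-s_b$. Hence
$$e_{ab}=\zeta_{ab}+(s_a+1-s_b)z_{ab}+o_p(1).$$

By (10), the first-order condition in $z_{j+1,j}$ is $z_{j+1,j}=e_{j+1,j}+O_p(n^{-1/2})$. Thus
$$z_{j+1,j}=\frac{\zeta_{j+1,j}}{s_j-s_{j+1}}+o_p(1).$$
These numbers are nonzero with probability tending to one. The optimum is then an actual rank-one fit, whose unique completion is
$$z_{ab}=\prod_{j=a}^bz_{jj}\Big/\prod_{j=a}^{b-1}z_{j+1,j}\qquad(a<b).$$
Each $z_{jj}/\sqrt n$ tends to a positive constant, so $z_{ab}$ has order $n^{(b-a+1)/2}$.

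*Step 4: The ATT.* For $r=0$, we have $\widehat{ATT}_0=\langle\Omega,Y\rangle$ and $\widehat{ATT}_1=\langle\Omega,Y-\hat\Lambda\hat F'\rangle$. The matrix $\Omega$ is constant on blocks. It is orthogonal to additive matrices and to the residual space of Step 1. So
$$\Omega=\sum_{a<b}\kappa_{ab}\,\mathbf e_a\mathbf f_b',$$
where $\mathbf e_a\in\mathcal U_a$ and $\mathbf f_b\in\mathcal V_b$ are fixed unit vectors, constant on cohorts and groups, and $\kappa_{ab}=O(1/n)$. The vectors $\mathbf e_1$ and $\mathbf f_m$ are the normalized centered indicators of cohort 1 and group $m$. Hence
$$\kappa_{1m}=\frac1{|\mathcal M|}\sqrt{\frac{N_1T_m}{(1-N_1/N)(1-T_m/T)}},$$
and $n\kappa_{1m}$ has a positive limit. We obtain
$$\widehat{ATT}_1-\widehat{ATT}_0=-\sum_{a<b}\kappa_{ab}z_{ab}(\mathbf e_a'u_a)(\mathbf f_b'v_b).$$

The law of the fit is invariant under separate rotations of the spaces $\mathcal U_a$ and $\mathcal V_b$. We may therefore take the $u_a$ and $v_b$ to be independent, uniform on their spheres, and independent of $z$. Each inner product then has order $n^{-1/2}$, and $\sqrt{N_1}\,\mathbf e_1'u_1$ and $\sqrt{T_m}\,\mathbf f_m'v_m$ converge to independent standard normals.

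The term $(1,m)$ has order $n^{m/2-2}$ and dominates the others, which gives the stated limit. The difference depends only on the noise in the residual space, and that noise is independent of $\widehat{ATT}_0-ATT=\langle\Omega,\varepsilon\rangle$. ∎
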